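\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bH{\mathbb H}
\def\bfA{\mathbf A}
\def\bfB{\mathbf B}
\def\Cc{\mathcal C^\infty_c}
\def\hW{\mathring W^{1,2}}
\def\un{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}

\title[The sharp Maz'ya--Verbitsky criterion]{The sharp Maz'ya--Verbitsky criterion on arbitrary weighted manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

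\begin{document}

\begin{abstract}
On any weighted Riemannian manifold, we show that a distribution $V$ is form bounded with respect to the Dirichlet integral if and only if it is the divergence of a $1$-form $\theta$ such that $|\theta|^2$ satisfies a trace inequality. No geometric hypothesis is needed, and we obtain the best constants. The result was known, with non optimal constants, on Euclidean space (Maz'ya and Verbitsky) and under doubling and Poincar\'e inequalities (Carron and Lansade). We also prove that the elliptic Harnack inequality suffices for the choice $\theta=d\Delta^{-1}V$, and that in general $\theta$ cannot be taken closed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the geometric hypotheses from the following theorem. It was proved on $\R^n$, $n\ge3$, by Maz'ya and Verbitsky \cite{MV}, and in this form by Carron and Lansade \cite{CL}.

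\begin{thm}\label{thm:CL}
Let $(M,g,\mu)$ be a complete non-parabolic weighted Riemannian manifold on which volume doubling and the scale invariant $L^2$ Poincar\'e inequalities hold. For a distribution $V$, the next two conditions are equivalent.
\begin{enumerate}
\item For some constant $\bfA$,
\begin{equation}\label{eq:A}
\forall\varphi,\phi\in\Cc(M)\colon\ |\la V,\varphi\phi\ra|\le \bfA\,\|d\varphi\|_2\|d\phi\|_2 .
\end{equation}
\item $V=d^*_\mu\theta$ for a $1$-form $\theta\in L^2_\loc$ which satisfies, for some constant $\bfB$,
\begin{equation}\label{eq:B}
\forall\varphi\in\Cc(M)\colon\ \int_M|\theta|^2\varphi^2\,d\mu\le\bfB\int_M|d\varphi|^2\,d\mu .
\end{equation}
\end{enumerate}
Given (2), one can take $\bfA=2\sqrt\bfB$. Given (1), one can take $\theta=d\Delta^{-1}V$ and $\bfB=c\bfA^2$, where $c$ depends on the doubling and Poincar\'e constants.
\end{thm}

We write $\bfA(V)$ and $\bfB(\theta)$ for the least constants, in $[0,+\infty]$, for which \eqref{eq:A} and \eqref{eq:B} hold. On a non-parabolic manifold, $\bfA(V)$ is finite exactly when the Schr\"odinger operator $\Delta-V$ is bounded from the energy space $\hW(M)$ to its dual.

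The criterion is also known on bounded Euclidean domains that support the Hardy inequality for the distance to the boundary \cite{MV}. On a general open subset of $\R^n$, Jaye, Maz'ya and Verbitsky \cite{JMV1} obtain, when $\bfA(V)<1$, the nonlinear representation $V=\Delta v-|dv|^2$ with $\bfB(dv)<\infty$. Our main result is that the linear representation is always available.

\begin{theo}\label{thm:main}
Let $(M,g,\mu)$ be any weighted Riemannian manifold, complete or not.
\begin{enumerate}[i)]
\item Every $\theta\in L^2_\loc(T^*M)$ satisfies $\bfA(d^*_\mu\theta)\le2\sqrt{\bfB(\theta)}$.
\item For every distribution $V$ with $\bfA(V)<\infty$, there is $\theta\in L^2_\loc(T^*M)$ such that
$$d^*_\mu\theta=V\quad\text{and}\quad\bfB(\theta)\le\bfA(V)^2 .$$
\item On each non-parabolic manifold, ii) becomes false if $\bfA(V)^2$ is replaced by $c\,\bfA(V)^2$ with $c<1$. Equality occurs in i) on $\R^n$, $n\ge 3$, for some $\theta$ with $0<\bfB(\theta)<\infty$.
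\end{enumerate}
\end{theo}

Part i) is classical. Part ii) applies for instance to every domain of $\R^n$, to hyperbolic spaces and to manifolds with several ends. To our knowledge, a bound independent of the dimension is new even on $\R^n$. The same method treats the $L^p$ problem, solved on $\R^n$ in \cite{JMV2}, and inhomogeneous Sobolev spaces, again on every manifold (Theorem \ref{thm:Lp}).

Theorem \ref{thm:CL} also gives a formula for $\theta$. This part does depend on the geometry, and we prove it under a weaker hypothesis.

\begin{defi}
A non-parabolic weighted Riemannian manifold satisfies the 3G inequality with constant $\kappa\ge1$ if its minimal Green kernel satisfies
\begin{equation}\label{3G}\tag{$\mathrm{3G}_\kappa$}
\forall x,y,z\in M\colon\ \min\{G(x,z),G(z,y)\}\le\kappa\,G(x,y).
\end{equation}
\end{defi}

On a complete non-parabolic manifold, \eqref{3G} follows from the elliptic Harnack inequality (Proposition \ref{prop:EHI}). The latter is implied by the doubling and Poincar\'e inequalities \cite{Gr1,SC} and is strictly weaker; examples are recalled in the introduction of \cite{BM}. Hence Theorem \ref{thm:main} and the next result together contain the whole of Theorem \ref{thm:CL}. We denote by $\Pi=d\Delta^{-1}d^*_\mu$ the Hodge projector, and we set $G\rho=\int_MG(\cdot,y)\,d\rho(y)$.

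\begin{theo}\label{thm:3G}
Let $(M,g,\mu)$ be a non-parabolic weighted Riemannian manifold satisfying \eqref{3G}. There are constants $\tau\in(1,2)$ and $C$, depending only on $\kappa$, such that:
\begin{enumerate}[i)]
\item if $\rho\ne0$ is a non negative Radon measure with compact support and $h=G\rho$, then
$$\forall\beta\in L^2(T^*M)\colon\ \int_M|\Pi\beta|^2h^{\pm\tau}d\mu\le C\int_M|\beta|^2h^{\pm\tau}d\mu\,;$$
\item if $\bfA(V)<\infty$, then $\Theta=d\Delta^{-1}V$ is a well defined closed form in $L^2_\loc$, with $d^*_\mu\Theta=V$ and $\bfB(\Theta)\le C\bfA(V)^2$.
\end{enumerate}
\end{theo}

The definition of $d\Delta^{-1}V$ is that of \cite{CL}; it is recalled in Subsection \ref{ss:canon}. Part i) extends the weighted estimate obtained in \cite{CL} under the doubling and Poincar\'e inequalities. Our last result shows that Theorem \ref{thm:main} cannot be reached through this formula.

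\begin{theo}\label{thm:obs}
\begin{enumerate}[i)]
\item Let $(M,g,\mu)$ be non-parabolic and carry a non constant bounded harmonic function. Then there is no constant $c$ such that $\bfB(dF)\le c\,\bfA(\Delta F)^2$ for all smooth $F\in\hW(M)$.
\item On $\bH^2\times\R$, the potential $V(x,y)=\tanh y$ has $\bfA(V)\le4$, but $\bfB(\theta)=\infty$ for every closed $\theta\in L^2_\loc$ with $d^*\theta=V$.
\item On $\R^n$, $n\ge3$, let $V=\sign(x_1)|x|^{-2}$. Every closed $\theta\in L^2_\loc$ with $d^*\theta=V$ satisfies
$$\bfB(\theta)\ge\frac{(n-2)^2}{2\pi n}\,\bfA(V)^2 .$$
\end{enumerate}
\end{theo}

By i), the estimate for $d\Delta^{-1}V$ already fails on the connected sum $\R^n\#\R^n$, $n\geq 3$, which is doubling and has Gaussian upper heat kernel bounds. By iii), the constant of Maz'ya and Verbitsky for $d\Delta^{-1}V$ grows at least linearly with the dimension.

As in \cite{MV,CL}, we estimate $\la V,f\ra$ by writing $f$ as a product of two functions of finite energy. There, one of the factors is a power of an equilibrium potential. Here the factors are the real and imaginary parts of $\sqrt{w^2+2if}$, where $w$ is an arbitrary weight. The resulting inequality is strong enough for the Hahn--Banach theorem to produce $\theta$, and no singular integral is involved. The use of duality has many precedents: see \cite{BB} for the divergence equation, \cite{ARSW,RS} for bilinear forms and weak products on the Dirichlet space of the disc, and \cite{KV,OP} for descriptions by weighted norms of the preduals of spaces defined by trace inequalities. The proof of Theorem \ref{thm:3G}-ii) follows the scheme of \cite{MV,CL}, but we obtain the weighted estimate from the level sets of the Green kernel, without Muckenhoupt weights.

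Section 2 contains the factorization and the duality argument. In Section 3 we prove Theorem \ref{thm:3G}-i). Theorem \ref{thm:main}, its $L^p$ version and Theorem \ref{thm:3G}-ii) are proved in Section 4, and Theorem \ref{thm:obs} in Section 5. An appendix derives \eqref{3G} from the elliptic Harnack inequality.

\section*{Some notations}

A weighted Riemannian manifold $(M,g,\mu)$ is a connected Riemannian manifold without boundary, together with a measure having a smooth positive density. Functions, forms and distributions are real unless stated otherwise; a complex potential is treated through its real and imaginary parts. The norm of $L^p(\mu)$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. We set $\la d^*_\mu\theta,f\ra=\int_M\la\theta,df\ra\,d\mu$ and $\Delta=d^*_\mu d\ge0$. By polarization, $\bfA(V)$ is also the least constant $A$ such that $|\la V,\varphi^2\ra|\le A\|d\varphi\|_2^2$ for all $\varphi\in\Cc(M)$.

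A subscript $c$ means compact support. A cut-off function for a compact set $K$ is a non negative $\chi\in\Cc(M)$ equal to $1$ on $K$. If $\beta$ is a compactly supported function or section, we call $w$ \emph{admissible for $\beta$} when
$$w\in\Lip_c(M),\qquad w\ge0,\qquad w>0\text{ on }\supp\beta .$$
The quotient of $\beta$ by a power of $w$ is then understood to vanish outside $\supp\beta$.

\section{Factorization and duality}

In this section $(M,g,\mu)$ is arbitrary. We fix $p\in(1,\infty)$ and $m\ge0$. For a function $f$ we put
$$Df=(df,mf),$$
which is a section of the Euclidean bundle $E=T^*M\oplus\R$. Theorem \ref{thm:main} only needs $p=2$ and $m=0$, in which case $D$ can be read as $d$.

\subsection{Factorization of test functions}

\begin{lem}\label{lem:fact}
Let $f\in\Cc(M)$ and let $w$ be admissible for $f$. There are $a,b\in\Lip_c(M)$ such that
$$f=ab\quad\text{and}\quad|da|^2+|db|^2\le|dw|^2+\frac{|df|^2}{w^2}\quad\text{a.e.}$$
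\end{lem}

\begin{proof}
Let $z=a+ib$ be the principal square root of $w^2+2if$. It is locally Lipschitz on $\{w>0\}$ and it equals $w$ on $M\setminus\supp f$. These two open sets cover $M$, so $a,b\in\Lip_c(M)$. The imaginary part of the identity $z^2=w^2+2if$ gives $ab=f$.

Outside $\supp f$ the required inequality is an equality. On $\{w>0\}$ we have $z\,dz=w\,dw+i\,df$, hence
$$|z|^2\left(|da|^2+|db|^2\right)=w^2|dw|^2+|df|^2 .$$
We conclude because $|z|^2=\sqrt{w^4+4f^2}\ge w^2$.
\end{proof}

For other values of $p$ and $m$ we use a cruder decomposition.

\begin{lem}\label{lem:factp}
Let $f\in\Cc(M)$ and let $w$ be admissible for $f$. There are non negative functions $a_\pm\in\Lip_c(M)$ such that
$$f=a_+^p-a_-^p\quad\text{and}\quad|Da_\pm|\le|Dw|+\tfrac1p\,w^{1-p}|Df|\quad\text{a.e.}$$
\end{lem}

\begin{proof}
Let $f_\pm=\max\{\pm f,0\}$ and $a_\pm=(w^p+f_\pm)^{1/p}$. As before, $a_\pm\in\Lip_c(M)$ and $a_\pm=w$ outside $\supp f$. On $\{w>0\}$, the inequality $a_\pm\ge w$ and the concavity of $t\mapsto t^{1/p}$ give respectively
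$$|da_\pm|\le|dw|+\tfrac1p\,w^{1-p}|df|\quad\text{and}\quad a_\pm\le w+\tfrac1p\,w^{1-p}|f| .$$
The triangle inequality in $\R^2$ ends the proof.
\end{proof}

\subsection{From weighted estimates to trace inequalities}

\begin{prop}\label{prop:dual}
Let $V$ be a distribution and $L\ge0$. Assume that, for every $f\in\Cc(M)$ and every $w$ admissible for $f$,
\begin{equation}\label{eq:weighted}
|\la V,f\ra|\le L\,\|Dw\|_p^{p-1}\,\|w^{1-p}Df\|_p .
\end{equation}
Then there is $\Gamma\in L^{p'}_\loc(E)$ such that, for all $f,\varphi\in\Cc(M)$,
$$\la V,f\ra=\int_M\la\Gamma,Df\ra\,d\mu\quad\text{and}\quad\int_M|\Gamma|^{p'}|\varphi|^p\,d\mu\le L^{p'}\|D\varphi\|_p^p .$$
\end{prop}

\begin{proof}
For $\beta\in L^p_c(E)$ we define
$$N(\beta)=\inf_w\ \|Dw\|_p^{p-1}\,\|w^{1-p}\beta\|_p ,$$
where $w$ runs over the functions admissible for $\beta$. This quantity is finite, and $N(t\beta)=|t|N(\beta)$ for $t\in\R$. The product is unchanged when $w$ is multiplied by a positive constant. Optimizing over this constant in Young's inequality, we get
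\begin{equation}\label{eq:Nsum}
N(\beta)=\inf_w\left(\tfrac1{p'}\|Dw\|_p^p+\tfrac1p\|w^{1-p}\beta\|_p^p\right).
\end{equation}

\noindent\textbf{Claim:} $N$ is a seminorm.

Let $w_1,w_2$ be admissible for $\beta_1,\beta_2$. Then $w=(w_1^p+w_2^p)^{1/p}$ is admissible for $\beta=\beta_1+\beta_2$. On $\{w>0\}$, the functions $c_j=(w_j/w)^{p-1}$ satisfy $c_1^{p'}+c_2^{p'}=1$ and
$$Dw=c_1Dw_1+c_2Dw_2,\qquad w^{1-p}\beta=c_1w_1^{1-p}\beta_1+c_2w_2^{1-p}\beta_2 .$$
Both $Dw$ and $\beta$ vanish a.e.\ on $\{w=0\}$. So H\"older's inequality gives, a.e.\ on $M$,
$$|Dw|^p\le|Dw_1|^p+|Dw_2|^p,\qquad|w^{1-p}\beta|^p\le|w_1^{1-p}\beta_1|^p+|w_2^{1-p}\beta_2|^p .$$
By \eqref{eq:Nsum}, $N$ is subadditive, and the claim is proved.

\smallskip
Let $f\in\Cc(M)$, let $w$ be admissible for $Df$ and let $\chi$ be a cut-off function for $\supp f$. Applying \eqref{eq:weighted} to $w+\eps\chi$ and letting $\eps\to0$, we see that \eqref{eq:weighted} holds for $w$. Therefore
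$$|\la V,f\ra|\le L\,N(Df).$$
In particular $Df\mapsto\la V,f\ra$ is a well defined linear form on a subspace of $L^p_c(E)$. By the Hahn--Banach theorem it extends to a linear form $\Lambda$ on $L^p_c(E)$ with $|\Lambda|\le LN$.

If $\beta$ is supported in a compact set with cut-off function $\chi$, then $N(\beta)\le\|D\chi\|_p^{p-1}\|\beta\|_p$. Hence there is $\Gamma\in L^{p'}_\loc(E)$ such that $\Lambda(\beta)=\int_M\la\Gamma,\beta\ra\,d\mu$ for all $\beta\in L^p_c(E)$.

Finally let $\varphi\in\Cc(M)$ and $\xi\in L^p(E)$, and let $\chi$ be a cut-off function for $\supp\varphi$. The function $w=|\varphi|+\eps\chi$ is admissible for $\beta=|\varphi|^{p-1}\xi$, and $|w^{1-p}\beta|\le|\xi|$. Letting $\eps\to0$, we obtain
$$\left|\int_M\la|\varphi|^{p-1}\Gamma,\xi\ra\,d\mu\right|\le L\,\|D\varphi\|_p^{p-1}\|\xi\|_p .$$
Thus $\||\varphi|^{p-1}\Gamma\|_{p'}\le L\|D\varphi\|_p^{p-1}$. Raising this to the power $p'$ gives the result.
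\end{proof}

\section{The Hodge projector under the 3G inequality}

In this section $(M,g,\mu)$ is non-parabolic, which means that it has a minimal positive Green kernel $G$. We write $G_o=G(o,\cdot)$.

\subsection{Energy space and Green kernel}\label{ss:facts}
The energy space $\hW(M)$ is the completion of $\Cc(M)$ for the norm $\|d\varphi\|_2$. We use the following classical facts, none of which needs completeness (see \cite{An,Gr2} for the potential theory of manifolds).

\begin{enumerate}[a)]
\item $\hW(M)$ embeds continuously in $W^{1,2}_\loc(M)$, hence compactly in $L^2(K)$ for each compact set $K$. It contains $W^{1,2}_c(M)$.
\item If a bounded sequence $(u_k)$ of $\hW(M)$ converges a.e.\ to $u$, then $u\in\hW(M)$ and $\|du\|_2\le\liminf\|du_k\|_2$. If $u\in\hW(M)$ and $\Psi$ is Lipschitz with $\Psi(0)=0$, then $\Psi(u)\in\hW(M)$.
\item For $\rho\in L^2_c(M)$, the function $G\rho:=G(\rho\mu)$ is the unique $u\in\hW(M)$ such that $\int_M\la du,d\phi\ra\,d\mu=\int_M\rho\phi\,d\mu$ for all $\phi\in\hW(M)$.
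\item When $U$ exhausts $M$ through smooth relatively compact domains, the Dirichlet Green functions $G^U_o$, extended by zero, increase to $G_o$. The convergence is locally smooth away from $o$. Moreover $G_o\le G_o(o)\le+\infty$.
\item (Riesz decomposition.) A continuous superharmonic function $Q$ with $0\le Q\le CG_o$ equals $G\nu$, where $\nu$ is the non negative measure $\Delta Q$.
\end{enumerate}

The Hodge projector $\Pi$ is the orthogonal projection of $L^2(T^*M)$ onto $d\hW(M)$. By c), $\Pi\beta=dG(d^*_\mu\beta)$ when $\beta\in\Cc(T^*M)$.

The flux of $G^U_o$ through a non empty regular level set is $1$. The coarea formula, followed by Fatou's lemma for the second inequality, gives for $0\le r<s$
\begin{equation}\label{eq:coarea}
\int_{\{r<G^U_o<s\}}|dG^U_o|^2d\mu\le s-r\quad\text{and}\quad\int_{\{G_o<s\}}|dG_o|^2d\mu\le s .
\end{equation}

\begin{lem}\label{lem:ideal}
If $b\in W^{1,2}_\loc(M)$, $db\in L^2$ and $|b|\le a$ for some $a\in\hW(M)$, then $b\in\hW(M)$.
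\end{lem}

\begin{proof}
Let $a_k\in\Cc(M)$ converge to $a$ in $\hW(M)$ and a.e. The functions
$$b_k=\max\{-|a_k|,\min\{b,|a_k|\}\}$$
belong to $W^{1,2}_c(M)$, satisfy $|db_k|\le|db|+|da_k|$ and converge a.e.\ to $b$. We conclude with b).
\end{proof}

\subsection{Powers of potentials and trace inequalities}
The next two lemmas replace the capacitary arguments of \cite{MV,CL}. In both of them $\tau\in(1,2)$. We denote by $\mathcal R$ the set of non negative, non zero functions in $L^2_c(M)$.

\begin{lem}\label{lem:power}
If $\rho\in\mathcal R$ and $h=G\rho$, then $h^{\tau/2}\in\hW(M)$ and
$$\|dh^{\tau/2}\|_2^2\le\frac{\tau^2}{4(\tau-1)}\int_Mh^{\tau-1}\rho\,d\mu .$$
\end{lem}

\begin{proof}
For $\eps>0$, the functions $\phi_\eps=(h+\eps)^{\tau-1}-\eps^{\tau-1}$ and $a_\eps=(h+\eps)^{\tau/2}-\eps^{\tau/2}$ belong to $\hW(M)$ by b). We have $\phi_\eps\le h^{\tau-1}$, so c) gives
$$\frac{4(\tau-1)}{\tau^2}\|da_\eps\|_2^2=\int_M\la dh,d\phi_\eps\ra\,d\mu=\int_M\phi_\eps\rho\,d\mu\le\int_Mh^{\tau-1}\rho\,d\mu<\infty .$$
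We let $\eps\to0$ and use b).
\end{proof}

\begin{lem}\label{lem:trace}
Let $q\ge0$ be locally integrable. Assume that
$$\forall\rho\in\mathcal R\colon\ \int_Mq\,(G\rho)^\tau d\mu\le L\int_M(G\rho)^{\tau-1}\rho\,d\mu .$$
Then $\int_Mq\varphi^2d\mu\le L\|d\varphi\|_2^2$ for all $\varphi\in\Cc(M)$.
\end{lem}

\begin{proof}
The hypothesis is inherited by smaller functions. By monotone convergence we may therefore assume that $q$ is bounded, compactly supported and non zero. By a), the supremum $\lambda$ of $\int_Mqu^2d\mu/\|du\|_2^2$ over $\hW(M)\setminus\{0\}$ is attained at some $h$. Replacing $h$ by $|h|$, we can take $h\ge0$. By c), the Euler--Lagrange equation reads $h=G\rho$ with $\rho=qh/\lambda\in\mathcal R$. The hypothesis becomes
$$\int_Mqh^\tau d\mu\le\frac L\lambda\int_Mqh^\tau d\mu .$$
This integral is finite and positive, so $\lambda\le L$.
\end{proof}

\subsection{Harmonic functions on level sets of the Green kernel}
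For the rest of the section we assume \eqref{3G}. We define $\alpha\in(0,1)$ and $\tau$ by
\begin{equation}\label{eq:alpha}
(10\kappa)^{-\alpha}=1-\frac1{4\kappa},\qquad\tau=1+\alpha .
\end{equation}
Given $o\in M$, we set $\Omega_t=\{G_o>t\}$. This open set need not be relatively compact. By d), it contains $o$ unless it is empty.

It is known that a triangle property of the Green kernel leads to Harnack and H\"older estimates; see Hansen and Netuka \cite{HN} and Hansen \cite{Ha}. We give a direct proof of the version that we need.

\begin{lem}\label{lem:osc}
Let $v$ be a bounded harmonic function on $\Omega_t$. Then
\begin{enumerate}[i)]
\item $\osc_{\Omega_r}v\le\frac43\,(t/r)^\alpha\osc_{\Omega_t}v$ for all $r\ge t$;
\item $\int_{\Omega_{3t}}|dv|^2d\mu\le t^{-1}\left(\osc_{\Omega_t}v\right)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $\eps=1/(4\kappa)$ and $T=10\kappa t$. Since $(10\kappa)^\alpha\le4/3$, the result follows by iteration from
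$$\osc_{\Omega_T}v\le(1-\eps)\osc_{\Omega_t}v .$$
To prove this we may assume that $o\in\Omega_T$. After an affine change of $v$, it is enough to show that $v\ge\eps$ on $\Omega_T$ whenever $0\le v\le1$ and $v(o)\ge1/2$. Define
$$Q=\min\Big\{v+\eps,\frac{\eps}{2t}G_o\Big\}\ \text{ on }\Omega_t,\qquad Q=\frac\eps{2t}G_o\ \text{ on }\{G_o<2t\}.$$
These two open sets cover $M$, and the two definitions agree on their intersection. So $Q$ is continuous and superharmonic on $M$, and by e), $Q=G\nu$ with $\nu=\Delta Q$.

On $\Omega_T$ we have $\frac\eps{2t}G_o>\frac54\ge v+\eps$. Hence $Q=v+\eps$ is harmonic there, and $\nu(\Omega_T)=0$. For $x\in\Omega_T$ and $y\notin\Omega_T$, \eqref{3G} gives
$$\kappa\,G(x,y)\ge\min\{G(x,o),G(o,y)\}=G(o,y).$$
Integrating against $d\nu(y)$, we get $v(x)+\eps=Q(x)\ge Q(o)/\kappa\ge2\eps$.

ii) We subtract a constant so that $|v|\le\frac12\osc_{\Omega_t}v$. The function $\eta=\min\{(G_o^U-2t)_+/t,1\}$ is Lipschitz with compact support in $\Omega_t$, and $\|d\eta\|_2^2\le1/t$ by \eqref{eq:coarea}. Caccioppoli's inequality yields
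$$\int_{\{G^U_o>3t\}}|dv|^2d\mu\le\int_M\eta^2|dv|^2d\mu\le4\int_Mv^2|d\eta|^2d\mu\le t^{-1}\left(\osc_{\Omega_t}v\right)^2 .$$
It remains to let $U$ exhaust $M$.
\end{proof}

\subsection{Weighted estimates}
In this subsection, $C$ denotes constants depending only on $\kappa$. We start with weights that are functions of a single Green function.

\begin{lem}\label{lem:off}
Let $0<s\le t$, and let $\beta\in L^2(T^*M)$ vanish outside $\{G_o<s\}$. Then
$$\int_{\{G_o\ge t\}}|\Pi\beta|^2d\mu\le C\left(\frac st\right)^{1+2\alpha}\|\beta\|_2^2 .$$
\end{lem}

\begin{proof}
As $\Pi$ is a contraction of $L^2$, we may assume that $t\ge4\kappa s$ and that $\beta$ is smooth with compact support in the open set $\{G_o<s\}$. Then $\Pi\beta=du$, where $u=G(d^*_\mu\beta)$ is harmonic on $\Omega_{\kappa s}$.

Let $x\in\Omega_{\kappa s}$. For $y\in\supp\beta$ we have $\min\{G(o,x),G(x,y)\}\le\kappa G(o,y)<\kappa s$, hence $G_x(y)<\kappa s$. By \eqref{eq:coarea},
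$$|u(x)|=\left|\int_M\la dG_x,\beta\ra\,d\mu\right|\le\sqrt{\kappa s}\,\|\beta\|_2 .$$
The two parts of Lemma \ref{lem:osc} now give
\[
\int_{\Omega_{3t/4}}|du|^2d\mu\le\frac4t\left(\osc_{\Omega_{t/4}}u\right)^2\le\frac Ct\left(\frac st\right)^{2\alpha}s\,\|\beta\|_2^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:onepole}
Let $\Phi\colon(0,\infty)\to(0,\infty)$ be non decreasing and such that $r^{-\tau}\Phi(r)$ is non increasing. Then, for all $o\in M$ and $\beta\in L^2(T^*M)$,
$$\int_M|\Pi\beta|^2\,\Phi(G_o)\,d\mu\le C\int_M|\beta|^2\,\Phi(G_o)\,d\mu .$$
\end{prop}

\begin{proof}
The sets $S_j=\{2^j\le G_o<2^{j+1}\}$, $j\in\mathbb Z$, partition $M$ up to a null set. We have
$$\|\un_{S_j}\Pi\un_{S_k}\|_{L^2\to L^2}\le C\,2^{-(\frac12+\alpha)|j-k|}.$$
This is Lemma \ref{lem:off} for $j>k$, it follows by taking adjoints for $j<k$, and it is clear for $j=k$. Moreover $\Phi(2^j)\le2^{\tau|j-k|}\Phi(2^k)$. Since $\tau=1+\alpha$, we obtain
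$$\Phi(2^j)^{\frac12}\|\un_{S_j}\Pi\beta\|_2\le C\sum_k2^{-\frac\alpha2|j-k|}\,\Phi(2^k)^{\frac12}\|\un_{S_k}\beta\|_2 .$$
On $S_j$ we have $\Phi(2^j)\le\Phi(G_o)\le4\Phi(2^j)$. So the result follows from Young's inequality for convolution on $\mathbb Z$.
\end{proof}

We pass to a general potential by superposition. The formula for $h^\tau$ used below is a variant of the integration by parts that is customary for quasi-metric kernels; compare \cite{KV} and the appendix of \cite{CL}.

\begin{proof}[Proof of Theorem \ref{thm:3G}-i)]
The function $h=G\rho$ is finite a.e. It is positive and lower semicontinuous, so $1/h$ is locally bounded. For $t>0$, let
$$H(y,t)=\int_M\min\{G(y,z),t\}\,d\rho(z)=\int_0^t\rho\left(\{G_y>s\}\right)ds .$$
As a function of $t$, this is positive, Lipschitz and concave, and it increases from $0$ to $h(y)$. Differentiating $H(y,t)^\tau$ in $t$ and using Fubini's theorem, we get
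\begin{equation}\label{eq:htau}
h(y)^\tau=\tau\int_M\int_0^{G(x,y)}H(y,t)^\alpha\,dt\,d\rho(x).
\end{equation}
If $t<G(x,y)$, then \eqref{3G} gives $\min\{G(y,z),t\}\le\kappa\min\{G(x,z),t\}$ for all $z$. Hence $H(y,t)\le\kappa H(x,t)$ and, by symmetry, $H(x,t)\le\kappa H(y,t)$. Setting $\Phi_x(r)=\tau\int_0^rH(x,t)^\alpha dt$, we deduce from \eqref{eq:htau} that
\begin{equation}\label{eq:superp}
\kappa^{-\alpha}h^\tau\le\int_M\Phi_x(G_x)\,d\rho(x)\le\kappa^\alpha h^\tau .
\end{equation}
The function $\Phi_x$ is increasing, and by the concavity of $H(x,\cdot)$,
$$r^{-\tau}\Phi_x(r)=\tau\int_0^1\left(\frac{H(x,rs)}r\right)^\alpha ds$$
is non increasing. We apply Proposition \ref{prop:onepole} to $\Phi_x$ with pole $x$, and integrate against $d\rho(x)$. With \eqref{eq:superp}, this proves the estimate for the weight $h^\tau$.

For the weight $h^{-\tau}$, let $K$ be compact, $\gamma=\un_Kh^{-\tau}\Pi\beta\in L^2$ and $I=\int_K|\Pi\beta|^2h^{-\tau}d\mu<\infty$. Then
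$$I=\int_M\la\beta,\Pi\gamma\ra\,d\mu\le\|h^{-\tau/2}\beta\|_2\,\|h^{\tau/2}\Pi\gamma\|_2\le\|h^{-\tau/2}\beta\|_2\sqrt{CI}.$$
Thus $I\le C\|h^{-\tau/2}\beta\|_2^2$, and we let $K$ exhaust $M$.
\end{proof}

\section{The form boundedness criterion}

We now prove Theorem \ref{thm:main}, its $L^p$ version, and Theorem \ref{thm:3G}-ii).

\subsection{The sufficient condition}
We recall the classical proof of Theorem \ref{thm:main}-i) (see \cite{MV}). For $\varphi\in\Cc(M)$,
$$|\la d^*_\mu\theta,\varphi^2\ra|=2\left|\int_M\la\varphi\theta,d\varphi\ra\,d\mu\right|\le2\|\varphi\theta\|_2\|d\varphi\|_2\le2\sqrt{\bfB(\theta)}\,\|d\varphi\|_2^2 .$$

\subsection{The necessary condition}

\begin{proof}[Proof of Theorem \ref{thm:main}-ii)]
Let $\bfA=\bfA(V)$. Taking a cut-off function for $\phi$ in \eqref{eq:A}, we see that $V\in W^{-1,2}_\loc(M)$. Any $a,b\in\Lip_c(M)$ are limits, uniformly and in $W^{1,2}$, of smooth functions $a_k,b_k$ supported in a fixed compact set. Then $a_kb_k\to ab$ in $W^{1,2}$. So \eqref{eq:A} extends to $\Lip_c(M)$.

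Let $f\in\Cc(M)$ and let $w$ be admissible for $f$. With the factorization $f=ab$ of Lemma \ref{lem:fact},
$$|\la V,f\ra|\le\frac\bfA2\left(\|da\|_2^2+\|db\|_2^2\right)\le\frac\bfA2\left(\|dw\|_2^2+\|w^{-1}df\|_2^2\right).$$
Replacing $w$ by $tw$ and taking the infimum over $t>0$, we obtain
$$|\la V,f\ra|\le\bfA\,\|dw\|_2\,\|w^{-1}df\|_2 .$$
This is \eqref{eq:weighted} with $p=2$, $m=0$ and $L=\bfA$. The $T^*M$ component $\theta$ of the section given by Proposition \ref{prop:dual} satisfies $d^*_\mu\theta=V$ and $\bfB(\theta)\le\bfA^2$.
\end{proof}

\subsection{Optimality of the constants}

\begin{proof}[Proof of Theorem \ref{thm:main}-iii)]
On $\R^n$, let $\theta=d\log|x|$, so that $d^*\theta=-(n-2)|x|^{-2}$. The sharp Hardy inequality gives $\bfB(\theta)=4/(n-2)^2$ and $\bfA(d^*\theta)=4/(n-2)=2\sqrt{\bfB(\theta)}$.

Now let $(M,g,\mu)$ be non-parabolic. Choose a chart, a coordinate function $\psi$ of this chart, and a non zero $\chi\in\Cc(M)$ supported in it. Put
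$$F_k=\frac{\chi\sin(k\psi)}k,\qquad V_k=\Delta F_k,\qquad q=\frac12\chi^2|d\psi|^2 .$$
Let $\lambda\in(0,\infty)$ be the best constant in the inequality $\int_Mq\varphi^2d\mu\le\lambda\|d\varphi\|_2^2$. The forms $dF_k$ are uniformly bounded and supported in $K=\supp\chi$, so the sequence $\bfA(V_k)$ is bounded. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:RL}
dF_k\rightharpoonup0\quad\text{and}\quad|dF_k|^2\rightharpoonup q\qquad\text{weakly-$*$ in }L^\infty .
\end{equation}
It is enough to prove that, for any $\theta_k\in L^2_\loc$ with $d^*_\mu\theta_k=V_k$,
\begin{equation}\label{eq:sharp}
\limsup_k\bfA(V_k)^2\le\lambda\le\liminf_k\bfB(\theta_k).
\end{equation}

For the first inequality, choose $\varphi_k\in\Cc(M)$ with $\|d\varphi_k\|_2=1$ and $|\la V_k,\varphi_k^2\ra|\ge\bfA(V_k)-1/k$. We pass to a subsequence which realizes the upper limit and along which $\varphi_k\to\varphi$ weakly in $\hW(M)$ and strongly in $L^2(K)$. The strong convergence and \eqref{eq:RL} give
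$$\la V_k,\varphi_k^2\ra=2\int_M\varphi_k\la dF_k,d\varphi_k\ra\,d\mu=2\int_M\la\varphi\,dF_k,d(\varphi_k-\varphi)\ra\,d\mu+o(1).$$
Let $s=\|d\varphi\|_2\le1$. Then $\|d(\varphi_k-\varphi)\|_2^2\to1-s^2$ and $\|\varphi\,dF_k\|_2^2\to\int_Mq\varphi^2d\mu\le\lambda s^2$. Hence
$$\limsup_k\bfA(V_k)\le2\sqrt\lambda\,s\sqrt{1-s^2}\le\sqrt\lambda .$$

For the second inequality, let $w\in\Cc(M)$ with $J=\int_Mqw^2d\mu>0$. Testing the equation $d^*_\mu\theta_k=\Delta F_k$ against $w^2F_k$, we get
\begin{align*}
\int_M\la dF_k,d(w^2F_k)\ra\,d\mu&=\int_M\la w\theta_k,w\,dF_k+2F_k\,dw\ra\,d\mu\\
&\le\sqrt{\bfB(\theta_k)}\,\|dw\|_2\,\|w\,dF_k+2F_k\,dw\|_2 .
\end{align*}
Since $F_k\to0$ uniformly, the left hand side tends to $J$ and the last factor tends to $\sqrt J$. So $\liminf_k\bfB(\theta_k)\ge J/\|dw\|_2^2$. Taking the supremum over $w$ completes the proof of \eqref{eq:sharp}.
\end{proof}

\subsection{The $L^p$ and inhomogeneous problems}
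For $M=\R^n$ and $m=0$, the next result is due to Jaye, Maz'ya and Verbitsky \cite{JMV2}, with constants depending on $n$ and $p$. For $p=2$ and $m=1$, it characterizes the potentials that are relatively form bounded with respect to the Dirichlet Laplacian on $L^2(M)$; on $\R^n$ this was done in \cite{MV}. Recall that $|D\varphi|^2=|d\varphi|^2+m^2\varphi^2$.

\begin{thm}\label{thm:Lp}
Let $(M,g,\mu)$ be any weighted Riemannian manifold, $1<p<\infty$, $m\ge0$ and $V\in W^{-1,p'}_\loc(M)$. The following are equivalent.
\begin{enumerate}[i)]
\item There is $A$ such that $|\la V,|\varphi|^p\ra|\le A\|D\varphi\|_p^p$ for all $\varphi\in\Cc(M)$.
\item There are $L$ and $\Gamma=(\theta,\gamma)\in L^{p'}_\loc(T^*M\oplus\R)$ such that $V=d^*_\mu\theta+m\gamma$ and
$$\forall\varphi\in\Cc(M)\colon\ \int_M|\Gamma|^{p'}|\varphi|^pd\mu\le L^{p'}\|D\varphi\|_p^p .$$
\end{enumerate}
Given ii), one can take $A=pL$. Given i), one can take $L=2eA$.
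\end{thm}

\begin{proof}
The implication ii)$\Rightarrow$i) follows from $|D(|\varphi|^p)|\le p|\varphi|^{p-1}|D\varphi|$ and H\"older's inequality.

Assume i). By approximation, uniformly and in $W^{1,p}$, it holds for all $\varphi\in\Lip_c(M)$. Let $w$ be admissible for $f\in\Cc(M)$, and put $X=\|Dw\|_p$ and $Y=\|w^{1-p}Df\|_p$. Applying Lemma \ref{lem:factp} with $tw$ in place of $w$, we get
$$|\la V,f\ra|\le2A\inf_{t>0}\left(tX+\tfrac1p\,t^{1-p}Y\right)^p=2A\,(p')^{p-1}X^{p-1}Y\le2eA\,X^{p-1}Y .$$
We conclude with Proposition \ref{prop:dual}.
\end{proof}

\subsection{The form $d\Delta^{-1}V$}\label{ss:canon}
Let $(M,g,\mu)$ be non-parabolic, let $\bfA(V)<\infty$, and let $\theta$ be given by Theorem \ref{thm:main}. The inequality \eqref{eq:B} and the bilinear form $(a,b)\mapsto\la V,ab\ra$ extend by density to $\hW(M)$. By continuity,
\begin{equation}\label{eq:ext}
\forall a,b\in\hW(M)\colon\ \la V,ab\ra=\int_M\la\theta,d(ab)\ra\,d\mu .
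\end{equation}
The left hand side does not depend on $\theta$, and the right hand side depends on $(a,b)$ only through $ab$. So $\la V,u\ra$ is well defined whenever $u$ is a product of two elements of $\hW(M)$. As in \cite{CL}, we define $\Theta=d\Delta^{-1}V$ by
$$\forall\beta\in\Cc(T^*M)\colon\ \la\Theta,\beta\ra=\la V,G(d^*_\mu\beta)\ra .$$
Under \eqref{3G}, this is justified by the next lemma. From now on $\alpha$ and $\tau$ are given by \eqref{eq:alpha}.

\begin{lem}\label{lem:product}
Assume \eqref{3G}, and let $\beta\in\Cc(T^*M)$. Then $u=G(d^*_\mu\beta)$ is a product of two elements of $\hW(M)$.
\end{lem}

\begin{proof}
The constants in this proof may depend on $\beta$ and on the choices made. Take $\rho\in\Cc(M)$, non zero, with $\rho\ge|d^*_\mu\beta|$. Let $h=G\rho$, so that $|u|\le h$. We first show that
\begin{equation}\label{eq:decay}
|u|\le Ch^\tau .
\end{equation}
Fix $o\in M$ and $t>0$ with $\supp\rho\subset\Omega_t$. By \eqref{3G}, there is $c>0$ such that
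$$h\ge c\min\{G_o,t\}.$$
In particular $h$ has a positive lower bound on $\{G_o\ge t/\kappa\}$, and \eqref{eq:decay} holds on this set.

Now let $x$ be such that $s=G_o(x)<t/\kappa$. Then $x\notin\Omega_{\kappa s}$, so $G_x$ is harmonic on $\Omega_{\kappa s}$. For $y\in\Omega_{\kappa s}$, the inequality $\min\{G(x,y),G(y,o)\}\le\kappa s$ forces $G_x(y)\le\kappa s$. By Lemma \ref{lem:osc}-i), $\osc_{\Omega_t}G_x\le Cs^{1+\alpha}$. The function $d^*_\mu\beta$ has integral zero and is supported in $\Omega_t$. Hence
$$|u(x)|\le\|d^*_\mu\beta\|_1\osc_{\Omega_t}G_x\le Cs^\tau\le Ch(x)^\tau ,$$
and \eqref{eq:decay} is proved.

Let $a=h^{\tau/2}$ and $b=u/a$. Lemma \ref{lem:power} gives $a\in\hW(M)$. By \eqref{eq:decay},
$$|b|\le Ca\quad\text{and}\quad|db|\le h^{-\tau/2}|\Pi\beta|+C|da| .$$
Thus $db\in L^2$ by Theorem \ref{thm:3G}-i), and $b\in\hW(M)$ by Lemma \ref{lem:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3G}-ii)]
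By Lemma \ref{lem:product} and \eqref{eq:ext},
\begin{equation}\label{eq:Theta}
\forall\beta\in\Cc(T^*M)\colon\ \la\Theta,\beta\ra=\int_M\la\theta,\Pi\beta\ra\,d\mu .
\end{equation}
Let $\rho\in\mathcal R$ and $h=G\rho$. We combine the bound $\bfB(\theta)\le\bfA(V)^2$ with Lemma \ref{lem:power} and Theorem \ref{thm:3G}-i). With $C$ depending only on $\kappa$, this gives
\begin{align*}
|\la\Theta,\beta\ra|^2&\le\|h^{\tau/2}\theta\|_2^2\,\|h^{-\tau/2}\Pi\beta\|_2^2\\
&\le C\bfA(V)^2\left(\int_Mh^{\tau-1}\rho\,d\mu\right)\int_M|\beta|^2h^{-\tau}d\mu .
\end{align*}
The weight $h^{-\tau}$ is locally bounded. So the Riesz representation theorem in $L^2(h^{-\tau}\mu)$ shows that $\Theta$ is a form in $L^2_\loc$, and that
$$\int_M|\Theta|^2h^\tau d\mu\le C\bfA(V)^2\int_Mh^{\tau-1}\rho\,d\mu .$$
This holds for all $\rho\in\mathcal R$, so Lemma \ref{lem:trace} gives $\bfB(\Theta)\le C\bfA(V)^2$.

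Taking $\beta=df$ in \eqref{eq:Theta}, we find $d^*_\mu\Theta=V$. Finally $\la\Theta,\beta\ra=0$ whenever $d^*_\mu\beta=0$, so $\Theta$ is closed.
\end{proof}

\section{Obstructions for closed forms}

In this section we prove the three parts of Theorem \ref{thm:obs}.

\subsection{Bounded harmonic functions}

\begin{proof}[Proof of Theorem \ref{thm:obs}-i)]
Let $u$ be a non constant harmonic function with $|u|\le1$. Caccioppoli's inequality gives $\bfB(du)\le4$. Let $\rho\in\mathcal R$ be smooth, and put
$$h=G\rho,\qquad\ell=\log h,\qquad q=\Delta\ell=\frac\rho h+|d\ell|^2 .$$
For $\varphi\in\Cc(M)$ we have $\int_Mq\varphi^2d\mu=2\int_M\varphi\la d\ell,d\varphi\ra\,d\mu$. Since $|d\ell|^2\le q$, this yields the usual Hardy inequality $\int_Mq\varphi^2d\mu\le4\|d\varphi\|_2^2$.

Let $\Psi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $k\ge1$ we set
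$$\psi_k=k\,\Psi(\ell/k),\qquad F_k=u\,\psi_k .$$
The function $\psi_k$ is a Lipschitz function of $h$ that vanishes for small $h$, so $\psi_k\in\hW(M)$. Since $\bfB(du)<\infty$, we have $dF_k\in L^2$, and Lemma \ref{lem:ideal} shows that $F_k\in\hW(M)$.

With constants independent of $k$, we have $|d\psi_k|^2+|\Delta\psi_k|\le Cq$. Hence
$$|\Delta F_k|=|u\,\Delta\psi_k-2\la du,d\psi_k\ra|\le C\left(q+|du|^2\right),$$
and the sequence $\bfA(\Delta F_k)$ is bounded. On the other hand, on any given compact set, $dF_k=k\,du$ for large $k$. Therefore $\bfB(dF_k)\to\infty$.
\end{proof}

\subsection{A potential with no closed solution}

\begin{proof}[Proof of Theorem \ref{thm:obs}-ii)]
The bottom of the spectrum of $\bH^2\times\R$ is $1/4$ and $|V|\le1$, so $\bfA(V)\le4$. Suppose that $\theta$ is closed, $d^*\theta=V$ and $\bfB(\theta)<\infty$. By elliptic regularity and simple connectedness, $\theta=dF$ with $F$ smooth and $\Delta F=V$.

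The manifold is homogeneous. Testing \eqref{eq:B} on the translates of one cut-off function, we see that the integrals of $|dF|^2$ over unit balls are uniformly bounded. Interior elliptic estimates, applied on each such ball to $F$ minus its mean, then give $|dF|\le C_0$ everywhere.

Let $\zeta\in\Cc((-1,1))$ be odd and non negative on $(0,1)$, with $\int|\zeta|=1$. For $R>0$ and $x\in\bH^2$, set
$$v(x)=\int_\R F(x,Ry)\,\zeta(y)\,dy .$$
Since $\int\zeta=0$, we have $|v|\le C_0R$. Since $\Delta_{\bH^2}F=V+\partial_y^2F$, we have
$$\Delta_{\bH^2}v(x)=\int_\R\tanh(Ry)\,\zeta(y)\,dy-\frac1R\int_\R(\partial_yF)(x,Ry)\,\zeta'(y)\,dy .$$
The right hand side tends to $1$ uniformly in $x$ as $R\to\infty$. We fix $R$ such that $\Delta_{\bH^2}v\ge1/2$.

Let $r$ be the distance to a point of $\bH^2$. Then $\Delta_{\bH^2}\log\cosh r=-1-\cosh^{-2}r\ge-2$. So the smooth function $\tilde v=v+\frac18\log\cosh r$ satisfies $\Delta_{\bH^2}\tilde v\ge1/4$. But $\tilde v$ tends to $+\infty$ at infinity, hence it has a minimum, where $\Delta_{\bH^2}\tilde v\le0$. This is a contradiction.
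\end{proof}

\subsection{Dependence on the dimension}

\begin{proof}[Proof of Theorem \ref{thm:obs}-iii)]
Hardy's inequality gives $\bfA(V)\le4/(n-2)^2$. On the unit sphere $S$, let $f\in\mathcal C^1(S)$ be a weak solution of $\Delta_Sf=\sign(\omega_1)$, and set $F(x)=f(x/|x|)$. Then $|dF|\le C/|x|$, so $\bfB(dF)<\infty$. The equation $\Delta F=V$ holds outside the origin, and also across it because $n\ge3$.

Let $\theta$ be a closed solution of $d^*\theta=V$ with $\bfB(\theta)<\infty$. The coefficients of $\theta-dF$ are harmonic, and \eqref{eq:B} gives $\int_{B(0,R)}|\theta-dF|^2dx=O(R^{n-2})$. By the mean value property, $\theta=dF$.

The Hardy constant is already sharp on radial functions, and $|d\omega_1|\le1$ on $S$. Hence
$$\frac{(n-2)^2}4\,\bfB(dF)\ge\fint_S|df|^2\ge\left(\fint_S\la df,d\omega_1\ra\right)^2=\left(\fint_S|\omega_1|\right)^2 .$$
If $Z$ is a standard Gaussian vector in $\R^n$, then $\fint_S|\omega_1|=\mathbb E|Z_1|/\mathbb E|Z|\ge\sqrt{2/(\pi n)}$. We conclude that
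\[
\bfB(\theta)\ge\frac8{\pi n(n-2)^2}\ge\frac{(n-2)^2}{2\pi n}\,\bfA(V)^2 .\qedhere
\]
\end{proof}

\appendix
\section{From the elliptic Harnack inequality to the 3G inequality}

The following statement is essentially contained in the estimates for Green functions of Barlow \cite{Ba} and of Barlow and Murugan \cite[Section 3]{BM}. We include the short chaining argument.

\begin{prop}\label{prop:EHI}
Let $(M,g,\mu)$ be complete and non-parabolic. Assume that there is a constant $C_H$ such that, for all $x\in M$ and $r>0$, every positive harmonic function $u$ on $B(x,2r)$ satisfies
$$\sup_{B(x,r)}u\le C_H\inf_{B(x,r)}u .$$
Then \eqref{3G} holds with $\kappa=C_H^{41}$.
\end{prop}

\begin{proof}
Let $x,y,z\in M$. We may assume that $r=d(x,y)>0$ and, exchanging $x$ and $y$ if needed, that $d(x,z)\ge r/2$. We apply the maximum principle to the functions $G^U_x$ outside $B(x,r/4)$ and let $U$ exhaust $M$. This gives a point $z'$ with $d(x,z')=r/4$ and $G(x,z)\le G(x,z')$.

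Suppose that a path of length at most $2r$ stays at distance at least $r/8$ from a point $o$. Cutting it into $40$ arcs of length at most $r/20$, we see that the values of $G_o$ at its two ends differ by a factor of at most $C_H^{40}$. Let $\sigma$ be a minimizing geodesic from $x$ to $y$.

\noindent\textbf{First case:} $d(z',\sigma)\ge r/8$. The path $\sigma$ gives $G(z',x)\le C_H^{40}G(z',y)$. As $G_y$ is harmonic on $B(x,r)$, we also have $G(z',y)\le C_HG(x,y)$.

\noindent\textbf{Second case:} $d(z',z'')<r/8$ for some $z''\in\sigma$. We join $z'$ to $z''$ by a minimizing geodesic and then follow $\sigma$ up to $y$. This path stays at distance at least $r/8$ from $x$, so $G(x,z')\le C_H^{40}G(x,y)$.

In both cases $G(x,z)\le C_H^{41}G(x,y)$.
\end{proof}

\end{document}
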